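\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{{\cal C}\mbox{hronos}}
\newcommand{\Der}{\underline{Derivation}\ }
\newcommand{\done}{\hfill$\Box$}

\begin{document}

\begin{center}
{\Large\bf Spaces of Observables for Interacting Translation-Invariant Theory}

{\large\bf Long-Range and Newtonian Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anderson solved the observables equations of translation- and reparametrization-invariant mechanics for a constant potential. We treat $N$ particles in $\R^d$ with arbitrary smooth pair potentials whose forces are $O(|x|^{-1-\mu})$, $0<\mu<2$.
1) Finitely many strong Dirac observables, smooth on all of phase space, separate all scattering orbits at all energies, however chaotic the scattering.
2) At nonzero energy, the remaining states of size at most $R$ have Liouville volume $O(R^{(N-2)d(1-\mu/2)})$. This exponent is optimal for every $N\geq3$, $d$ and $\mu$.
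3) The bound also holds for unsoftened Newtonian gravity. At negative energy in three dimensions, a complete set of real-analytic Dirac observables exists on an open set whose complement has volume $O(R^{3(N-2)/2})$. For $N\geq4$, the total volume of the states of size at most $R$ is infinite.
4) For smooth potentials at non-trapping energies, every weak Dirac observable is a strong one plus a combination of constraints. Under a virial condition, the reduced phase space is the cotangent bundle of a sphere.
\end{abstract}

Physics keywords: observables, constraints, Relational Mechanics, $N$-body problem.

Mathematics keywords: first integrals, proper actions, Graf partition, Liouville measure.

\section{Introduction}

\subsection{Observables in the presence of interactions}

Anderson \cite{A} considers $N$ particles subject to a total momentum constraint ${\cal P}$ and a quadratic constraint $\Ch$. Each closed subalgebra of constraints has its own function space of observables, and he finds these by the method of characteristics. Whenever $\Ch$ is involved, his solutions require a constant potential. Other potentials are left open as his `Complication 2', since each needs a separate integration which can rarely be carried out.

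There is also an issue of principle. Dittrich, H\"ohn, Koslowski and Nelson \cite{DHKN} argue that chaos deprives a constrained system of differentiable Dirac observables, and they list the $N$-body problem in evidence. We ask {\it how much} of the constraint surface can be affected. For decaying pair potentials, we give a sharp answer without integrating the equations of motion.

I) Global smooth observables are complete on the set $\Omega$ of scattering orbits (Theorem 1).

II) The complement of $\Omega$ obeys a volume law with an optimal exponent (Theorems 2 and 3). This is the main result.

III) The same law governs the Newtonian problem, for all $N$ and all masses (Theorem 4).

IV) At non-trapping energies we determine the whole space of weak Dirac observables (Theorem 5). Anderson's model is a special case.

\subsection{Earlier work}

The closest result on global observables that we know is Knauf and Taimanov's \cite{KT}. They construct smooth integrals for one particle moving among $n$ fixed centres at high energy, where the non-scattering orbits have measure zero. Theorem 1 borrows their idea of damping integrals to infinite order at the trapped set. For $N$ moving bodies, F\'ejoz, Knauf and Montgomery \cite{FKM} obtain regular asymptotic data on orbits along which all particles separate. Hunziker \cite{Hun} treated scattering with bound clusters for finite-range forces. Barbour, Koslowski and Mercati \cite{BKM} label Newtonian solutions by their data at the minimum of the moment of inertia. They rely on this moment being convex in time, which can fail at negative energy.

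Our main tool is Graf's cluster function \cite{Graf}, in the form used by Derezi\'nski and G\'erard \cite{DG}. The alternative between linear growth and growth $O(t^{2/(2+\mu)})$ is known \cite{Der,DG}; for gravity see Marchal and Saari \cite{MS}. Sec 3 rederives it with the uniform constants that we need. Fleischer and Knauf \cite{FK} use Graf's partition and chains of Jacobi coordinates to estimate volumes near collisions. Our new step is to average Graf's inequality over time at all length scales at once, and to convert the result into a sharp phase space volume bound. We know of no earlier version of this bound for long-range or Newtonian forces.

\subsection{Outline of rest of the paper}

Sec 2 sets up the model and Sec 3 its scattering orbits. Sec 4 constructs strong Dirac observables, and Sec 5 measures the set that they miss. Sec 6 treats gravity. Sec 7 covers weak Dirac observables and Chronos observables, and Sec 8 concludes.

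\section{Our model and its constraints}

\subsection{Indirect formulation and reduction}

Take $N\geq2$ particles in $\R^d$, with masses $m_I>0$ and total mass $M$. The constraints are
\begin{equation}
{\cal P}=\sum_I p_I,\qquad \Ch=\sum_I\frac{|p_I|^2}{2m_I}+V-E,\qquad V=\sum_{I<J}V_{IJ}(q_I-q_J).
\end{equation}
They commute strongly. Relative space is $X=\{q:\sum_Im_Iq_I=0\}$, with the mass inner product. We write
\[
n=N-1,\qquad k=nd=\dim X,\qquad \kappa=(N-2)d,\qquad r=|q|.
\]
Identifying relative momenta with velocities $v\in X$, we have
\begin{equation}
\Ch=\frac{|{\cal P}|^2}{2M}+H-E,\qquad H(q,v)=\tfrac12|v|^2+V(q).
\end{equation}
Let $\varphi_t$ be the flow of $H$. The constraint surface is $\R^d\times\Sigma_E$, where $\Sigma_E=H^{-1}(E)$ and $\R^d$ is the position of the centre of mass.

\subsection{The potentials}

{\bf Modelling Assumption 1} Each $V_{IJ}$ tends to $0$ at infinity. For some $0<\mu<2$ and $A>0$,
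\begin{equation}\label{decay}
|\nabla V_{IJ}(x)|\leq A|x|^{-1-\mu}\qquad(x\neq0).
\end{equation}
Integrating along rays gives $|V_{IJ}(x)|\leq A\mu^{-1}|x|^{-\mu}$.

{\bf Modelling Assumption 2} One of the following holds.

{\it Case S.} Each $V_{IJ}$ is smooth on $\R^d$. The flow is then complete. We assume no sign, symmetry or smallness. A smooth potential with faster decay satisfies (\ref{decay}) for every $\mu<2$.

{\it Case N.} $V_{IJ}=-m_Im_J/|x|$, $\mu=1$ and $d=2$ or $3$. Collision configurations are removed from $X$.

In Case N we use two published facts. A solution {\it ends in a collision} if it ceases to exist at a finite time and $q(t)$ has a limit there.

F1) The initial data of such solutions form a Lebesgue null set \cite{Saari,FK}. The scaling $(q,v)\mapsto(sq,s^{-1/2}v)$ preserves this set, so it is also Liouville null in each $\Sigma_E$ with $E\neq0$.

F2) If a solution ceases to exist at a finite time without ending in a collision, then $r\to\infty$ at that time. This is von Zeipel's theorem \cite{McG}.

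\subsection{Notions of observables, and volume}

A smooth function on phase space is a {\it strong Dirac observable} if its brackets with ${\cal P}$ and $\Ch$ vanish identically. Every smooth $\varphi_t$-invariant function of $(q,v)$ is one. It is a {\it weak Dirac observable} if these brackets vanish on the constraint surface. Its restriction is then an invariant function on $\Sigma_E$. This is Dirac's notion, and it includes the constant-coefficient notion of \cite{A}.

A regular point $x\in\Sigma_E$ is {\it resolved} if some $2k-2$ weak Dirac observables have independent differentials on $T_x\Sigma_E$. This is the largest possible number.

Volume statements concern a fixed $E\neq0$. For $d\geq2$, put $\Sigma=\Sigma_E$ and let $\nu=\delta(H-E)\,dq\,dv$ be Liouville measure on its regular part. For $d=1$, put $\Sigma=\{|H-E|\leq|E|/2\}$ and let $\nu$ be Lebesgue measure. In both cases the flow preserves $\nu$.

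Constants $c,C$ are positive and may change from line to line. They depend only on the model, and on $E$ in volume estimates.

\section{Scattering orbits}

\subsection{Clusters at scale $\ell$}

Let $a$ be a partition of the particles into $|a|$ blocks. Let $\Pi_a$ replace each $q_I$ by the centre of mass $Q_{[I]}$ of its block. This is an orthogonal projection of $X$. Fix
\[
\Lambda=1+M\max(16/m_{\min},\,4),\qquad c_a=\Lambda^{N-|a|},
\]
and for $\ell>0$ define
\begin{equation}
G_\ell(q)=\max_a\left(|\Pi_aq|^2+c_a\ell^2\right).
\end{equation}
Let $a(\ell)=a(\ell,q)$ be the first maximizer in a fixed ordering of the partitions. Put
\begin{equation}
K_\ell(q,v)=|\Pi_{a(\ell)}v|^2 .
\end{equation}
This is twice the kinetic energy of the centres of the clusters seen at scale $\ell$.

{\bf Lemma 1} Let $a=a(\ell)$.

i) $\max(r,\ell)\leq\sqrt{G_\ell}\leq r+C\ell$, and $|q-\Pi_aq|\leq C\ell$.

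ii) If $I$ and $J$ lie in different blocks, then $|q_I-q_J|\geq\frac12|Q_{[I]}-Q_{[J]}|\geq\ell$.

\Der The finest partition gives $G_\ell\geq r^2+\ell^2$. Hence $|q-\Pi_aq|^2=r^2-|\Pi_aq|^2\leq c_a\ell^2$, and i) follows. In particular, each particle is within $\ell\sqrt{c_a/m_{\min}}$ of the centre of its block.

Merging the blocks of $I$ and $J$ multiplies $c_a$ by $\Lambda$. It lowers $|\Pi_aq|^2$ by their reduced mass times $|Q_{[I]}-Q_{[J]}|^2$. Maximality thus gives $M|Q_{[I]}-Q_{[J]}|^2\geq(\Lambda-1)c_a\ell^2$. So $|Q_{[I]}-Q_{[J]}|$ is at least $4\ell\sqrt{c_a/m_{\min}}$ and at least $2\ell$. The triangle inequality gives ii). \done

{\bf Lemma 2} Along every solution, in the sense of distributions in $t$,
\begin{equation}\label{convex}
\frac{d^2}{dt^2}G_\ell\geq2K_\ell-C\ell^{-\mu},\qquad \frac{d^2}{dt^2}\sqrt{G_\ell}\geq-C\ell^{-1-\mu}.
\end{equation}

\Der Put $g_a(t)=|\Pi_aq|^2+c_a\ell^2$. Then
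\[
\ddot g_a=2|\Pi_av|^2-2\sum_{I<J}(Q_{[I]}-Q_{[J]})\cdot\nabla V_{IJ}(q_I-q_J).
\]
Pairs within a block contribute nothing. At times when $a=a(\ell)$, Lemma 1.ii) and (\ref{decay}) bound each other term of the sum by $2A\ell^{-\mu}$. At such times, $\ddot g_a\geq2K_\ell-C\ell^{-\mu}$. Since $\dot g_a^2\leq4g_a|\Pi_av|^2$ and $g_a\geq\ell^2$, we also have
\[
\frac{d^2}{dt^2}\sqrt{g_a}=\frac{\ddot g_a}{2\sqrt{g_a}}-\frac{\dot g_a^2}{4g_a^{3/2}}\geq-C\ell^{-1-\mu}.
\]
A maximum of finitely many smooth functions is locally semiconvex. Its second derivative is therefore a measure with non-negative singular part. At almost every time, the density of this measure is at least the second derivative of each function attaining the maximum. Apply this to $\max_ag_a$ and to $\max_a\sqrt{g_a}$. \done

\subsection{An escape criterion}

Put $\theta=2/(2+\mu)<1$.

{\bf Lemma 3} There is a constant $B$ such that every solution defined on $[0,t]$ satisfies
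\begin{equation}\label{slope}
\frac{r(t)-r(0)}{t}\geq\frac{r(\tau)-r(0)-B\tau^\theta}{\tau}\qquad(0<\tau\leq t).
\end{equation}

\Der Write $\sigma(t)$ for the left side. First suppose $\tau\leq t\leq2\tau$, and take $\ell=\tau^\theta$. By Lemma 2, $\sqrt{G_\ell(q(s))}+\frac12C\ell^{-1-\mu}s^2$ is convex in $s$. Compare its slopes over $[0,t]$ and $[0,\tau]$. With Lemma 1.i), this gives
\[
\sigma(t)\geq\sigma(\tau)-C(\ell/\tau+\ell^{-1-\mu}\tau)=\sigma(\tau)-2C\tau^{\theta-1}.
\]
For larger $t$, apply this successively at $\tau,2\tau,4\tau,\dots$ and sum the geometric series. \done

Let $\Omega^+$ consist of the states whose maximal solution satisfies $r(s+\tau)-r(s)>B\tau^\theta$ for some $s\in\R$ and $\tau>0$. Let $\Omega^-$ be its time reverse. The {\it scattering set} is
\[
\Omega=\Omega^+\cap\Omega^-.
\]
These three sets are open and invariant. The following statements hold for as long as the solutions exist.

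a) Each point of $\Omega^+$ has a neighbourhood and a $\delta>0$ such that $r(t)\geq\delta t$ for large $t$, uniformly on that neighbourhood. This follows from (\ref{slope}).

b) Outside $\Omega^+$, we have $r(t)\leq r(0)+Bt^\theta$ for $t\geq0$.

In Case S, $\Omega$ thus consists exactly of the orbits whose size grows linearly in both time directions. Their outgoing fragments may be bound clusters with arbitrary internal dynamics.

\section{Strong Dirac observables}

{\bf Theorem 1} In Case S, the orbit space $\Omega/\R$ is a Hausdorff smooth manifold of dimension $2k-1$. There are strong Dirac observables $D_0,\dots,D_{4k-1}$, independent of $E$ and smooth on all of phase space, such that:

i) they vanish to infinite order outside $\Omega$, and $D_0>0$ on $\Omega$;

ii) the ratios $D_i/D_0$, $1\leq i\leq4k-1$, properly embed $\Omega/\R$ in $\R^{4k-1}$.

Hence they separate all scattering orbits, and every point of $\Omega$ is resolved. Every smooth invariant function on $\Omega$ is a smooth function of these ratios.

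\Der Let $Y\subset\Omega$ be compact. By a) and its time reverse, $\varphi_t(Y)$ meets a given compact subset of phase space only for bounded $t$. This has two consequences.

Firstly, the flow acts freely and properly on $\Omega$. The quotient manifold theorem \cite{Lee} makes $\Omega/\R$ a manifold, and the projection a submersion.

Secondly, $\bigcup_t\varphi_t(Y)$ is closed in the {\it whole} phase space. Every compact subset of $\Omega/\R$ is contained in the image of such a $Y$. So each $f\in C_c^\infty(\Omega/\R)$, pulled back and extended by zero, gives a smooth invariant function $\hat f$. This function vanishes near every point outside $\Omega$.

Choose a proper Whitney embedding $\iota=(\iota_1,\dots,\iota_{4k-1})$ of $\Omega/\R$, and put $\iota_0=1$. Choose a locally finite partition of unity $\{\chi_j\}$ with compact supports. Take $\epsilon_j>0$ so small that, for all $i$, the function $\epsilon_j\widehat{\chi_j\iota_i}$ has $C^j$ norm at most $2^{-j}$ on the ball of radius $j$ in phase space. Set
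\begin{equation}
D_i=\sum_j\epsilon_j\,\widehat{\chi_j\iota_i}.
\end{equation}
These series converge locally uniformly with all derivatives, which gives i). On $\Omega$ we have $D_i/D_0=\iota_i$, which gives ii).

Finally, $dH\neq0$ on $\Omega$, since $\Omega$ contains no equilibria. Thus $(\Sigma_E\cap\Omega)/\R$ is a hypersurface of dimension $2k-2$, which the $D_i$ immerse. Smooth functions on the closed submanifold $\iota(\Omega/\R)$ extend to $\R^{4k-1}$. \done

\section{The size of the unresolved set}

\subsection{The volume law}

{\bf Theorem 2} In Cases S and N, for $E\neq0$ and all $R\geq1$,
\begin{equation}\label{law}
\nu\big((\Sigma\setminus\Omega)\cap\{r\leq R\}\big)\leq C\,R^{(N-2)d(1-\mu/2)}.
\end{equation}
In Case S, this bound therefore covers all unresolved points.

\Der By time reversal, it suffices to bound $T=(\Sigma\setminus\Omega^+)\cap\{r\leq R\}$. In Case N, a solution starting in $T$ has bounded $r$ on bounded forward time intervals, by b). By F1) and F2), we may discard a null set and assume that it exists for all $t\geq0$.

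{\it Step 1. Clusters move slowly at every scale.} Put $\tau=R^{1/\theta}$. By b), solutions starting in $T$ satisfy $r\leq R':=(1+2B)R$ on $[0,2\tau]$.

By Lemma 1.i), particles in one block of $a(\ell)$ are within $C_0\ell$ of each other. Fix $\Gamma>\max(C_0,1)$. By Lemma 1.ii), there is a $C_1$ such that $a(\ell)$ has a single block whenever $r\leq R'$ and $\ell>C_1R$. Our set of scales is
\[
L=\{\Gamma^j:\ j\in\mathbb{Z},\ \Gamma^j\leq C_1R\}.
\]
It includes arbitrarily small scales.

Let $\rho(t)=\tau^{-2}(\tau-|t-\tau|)$, a probability density on $[0,2\tau]$. Integrate the first inequality of (\ref{convex}) against $\rho$. For $x\in T$ and $\ell\in L$, this gives
\[
2\int\rho(t)K_\ell(\varphi_tx)\,dt\leq\frac{G_\ell(q(0))-2G_\ell(q(\tau))+G_\ell(q(2\tau))}{\tau^2}+C\ell^{-\mu}\leq\frac{CR^2}{\tau^2}+C\ell^{-\mu}.
\]
Since $R^2/\tau^2=R^{-\mu}\leq C\ell^{-\mu}$, we obtain
\begin{equation}\label{avg}
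\int\rho(t)K_\ell(\varphi_tx)\,dt\leq C\ell^{-\mu}.
\end{equation}

{\it Step 2. They do so at all scales at once, for half of the time.} Fix $0<\epsilon<\min(\mu,2-\mu)$ and put
\begin{equation}\label{weights}
\alpha(\ell)=\min(\ell,\ell^{-1})^\epsilon+(\ell/R)^\epsilon .
\end{equation}
The sum of $\alpha$ over $L$ is bounded independently of $R$. By (\ref{avg}), the $\rho$-average of $\sum_{\ell\in L}\alpha(\ell)\ell^\mu K_\ell$ is at most a constant $C_2$. Define
\[
\lambda(\ell)^2=\frac{2C_2\ell^{-\mu}}{\alpha(\ell)},\qquad Z=\{x\in\Sigma:\ r\leq R',\ K_\ell\leq\lambda(\ell)^2\mbox{ for all }\ell\in L\}.
\]
Markov's inequality gives $\int\rho(t)1_Z(\varphi_tx)\,dt\geq\frac12$ for $x\in T$. Integrate over $T$, exchange the integrals, and use the invariance of $\nu$. The result is
\begin{equation}\label{half}
\nu(T)\leq2\,\nu(Z).
\end{equation}

{\it Step 3. Covering $Z$ by Jacobi boxes.} Take a point of $Z$ whose particle positions are distinct; this excludes only a null set. Two particles in one block of $a(\ell)$ are less than $\Gamma\ell$ apart. By Lemma 1.ii), they lie in one block of $a(\Gamma\ell)$. The partitions $a(\Gamma^j)$ are thus nested. They run from the finest partition, for very negative $j$, to the one-block partition.

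Complete them to a chain $b_0,b_1,\dots,b_n$, each step of which merges two blocks. The projections $\Pi_{b_{i-1}}-\Pi_{b_i}$ split $X$ into $n$ orthogonal subspaces of dimension $d$. Let $y_i$ and $w_i$ be the corresponding components of $q$ and $v$. These are mass-weighted Jacobi coordinates and velocities.

Let $\ell_i$ be the largest power of $\Gamma$ with $a(\ell_i)\in\{b_0,\dots,b_{i-1}\}$. Then $\ell_i\in L$, and $a(\Gamma\ell_i)\in\{b_i,\dots,b_n\}$. Hence
\begin{equation}\label{box}
|y_i|\leq|q-\Pi_{a(\Gamma\ell_i)}q|\leq C\ell_i,\qquad |w_i|\leq|\Pi_{a(\ell_i)}v|\leq\lambda(\ell_i).
\end{equation}
Moreover, $a(\ell_1)$ is the finest partition. So $|v|\leq\lambda(\ell_1)$, and all interparticle distances are at least $\ell_1$. If $\ell_1\geq1$, then $\alpha(\ell_1)\geq\ell_1^{-\epsilon}$, and so
\[
|E|/2\leq|H|\leq C\ell_1^{\epsilon-\mu}.
\]
Since $E\neq0$, it follows that $\ell_1\leq C_3$ for a constant $C_3$ independent of $R$.

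Up to a null set, $Z$ is therefore covered by the boxes (\ref{box}). These are indexed by finitely many chains, and by $(\ell_1,\dots,\ell_n)\in L^n$ with $\ell_1\leq C_3$.

{\it Step 4. Summing the volumes.} For $d\geq2$, integrate the energy delta function over $w_1$. For every real $h$,
\[
\int_{|w_1|\leq\lambda}\delta(\tfrac12|w_1|^2-h)\,dw_1\leq C\lambda^{d-2}.
\]
A box thus has volume at most
\[
C\,\ell_1^d\,\lambda(\ell_1)^{d'}\prod_{i=2}^n\big(\ell_i\lambda(\ell_i)\big)^d,
\]
where $d'=d-2$. For $d=1$, the same bound holds with $d'=1$.

For $\ell\leq C_3$, the first term of (\ref{weights}) gives $\alpha(\ell)\geq c\ell^\epsilon$. Hence $\ell^d\lambda(\ell)^{d'}\leq C\ell^{\,d-d'(\mu+\epsilon)/2}$. This exponent is positive, so the sum over $\ell_1$ is bounded.

For each of the other $N-2$ factors, the second term of (\ref{weights}) gives
\[
\sum_{\ell\in L}\big(\ell\lambda(\ell)\big)^d\leq CR^{d\epsilon/2}\sum_{\ell\in L}\ell^{\,d(2-\mu-\epsilon)/2}\leq CR^{d(1-\mu/2)}.
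\]
Thus $\nu(Z)\leq CR^{\kappa(1-\mu/2)}$, and (\ref{half}) completes the proof. \done

{\bf Remark 1} For $N\geq3$ and $d\geq2$, the total volume is
\begin{equation}\label{total}
\nu(\Sigma\cap\{r\leq R\})=c\int_{r\leq R}(E-V)_+^{(k-2)/2}\,dq .
\end{equation}
Suppose $E>\inf V_{IJ}$ for some pair. This always holds if $E>0$, and in Case N. Confine that pair to a small region where $V_{IJ}<E$, and place the other particles far from it and from each other. This shows that (\ref{total}) is at least $cR^\kappa$ for large $R$. The non-scattering {\it fraction} of the volume is then $O(R^{-\kappa\mu/2})$.

\subsection{The exponent is optimal}

Call $x$ {\it recurrent} if $\varphi_{t_j}x\to x$ for some sequence with $|t_j|\to\infty$.

{\bf Lemma 4} A recurrent resolved point is periodic.

\Der Near $x$, the common level set in $\Sigma_E$ of $2k-2$ independent observables is a single arc. This arc is a segment of the orbit through $x$. For large $j$, the point $\varphi_{t_j}x$ lies on it. So $\varphi_{t_j}x=\varphi_{s_j}x$ with $s_j$ bounded. \done

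{\bf Theorem 3} Let $N\geq3$, $d\geq1$, $0<\mu<2$ and $E\neq0$. There is a Case S model such that, for all large $R$, $\Sigma\cap\{r\leq R\}$ contains a set of unresolved points of volume at least $cR^{(N-2)d(1-\mu/2)}$.

\Der Take unit masses and a unit vector $e\in\R^d$. Let $\psi$ be smooth, supported in $|x-e|<\frac12$, and equal to $|x-e|^2$ on $|x-e|\leq\frac14$. With $R_j=4^j$ and $\gamma\in[1,2]$, put
\[
f(x)=\gamma\sum_{j\geq1}R_j^{-\mu}\psi(x/R_j),\qquad V=V_{12}(q_1-q_2)+\sum_{J\geq3}\big(f(q_J-q_1)+f(q_J-q_2)\big).
\]
Here $V_{12}$ is smooth and compactly supported, with $V_{12}(y)=E-1+|y|^2$ for $|y|\leq2$. The terms of $f$ have disjoint supports, so (\ref{decay}) holds.

Use the coordinates $y=q_1-q_2$ and $z_J=q_J-\frac12(q_1+q_2)$. Fix $j\geq2$. On the region $|y|\leq2$, $|z_J-R_je|\leq R_j/8$, the Hamiltonian is exactly $H=E-1+H_1+H_2$, where
\[
H_1=\tfrac14|\dot y|^2+\big(1+\tfrac12(N-2)\gamma R_j^{-\mu-2}\big)|y|^2,\qquad
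H_2={\cal T}(\dot z)+2\gamma R_j^{-\mu-2}\sum_{J\geq3}|z_J-R_je|^2 .
\]
Here ${\cal T}$ is a fixed positive definite quadratic form. These are decoupled oscillators.

Consider the points of $\Sigma$ over this region with $0<H_2\leq R_j^{-\mu}/50$ and $|H-E|\leq\frac14$. They satisfy $\frac12\leq H_1\leq\frac54$. Their orbits keep $|z_J-R_je|\leq R_j/10$ and $|y|<2$, and so never leave the region. They are therefore quasi-periodic, and hence recurrent.

The ratio of any frequency of $H_2$ to the frequency of $H_1$ is strictly monotone in $\gamma$. Avoiding countably many values of $\gamma$ makes all these ratios irrational, for all $j$. Both oscillators are excited, so our points are not periodic. By Lemma 4, they are unresolved.

The variables $(z,\dot z)$ fill an ellipsoid of volume $cR_j^{\kappa}R_j^{-\kappa\mu/2}$. The variables $(y,\dot y)$ contribute a factor bounded below. All these points have $r\leq CR_j$. Since $R_{j+1}=4R_j$, the claim follows for all large $R$. \done

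\subsection{When the scattering set cannot be enlarged}

{\bf Corollary 1} Let $E\neq0$ and $\mu>2(\kappa-1)/(\kappa+1)$. In Case S, almost every point of $\Sigma\setminus\Omega$ is recurrent. Hence, apart from a null set and periodic orbits, $\Sigma\cap\Omega$ is exactly the set of resolved points of $\Sigma$.

\Der The hypothesis is equivalent to $\theta\kappa(1-\mu/2)<1$. Let $U$ belong to a countable base of bounded open sets. Let $S$ consist of the points of $U\cap(\Sigma\setminus\Omega^+)$ which never return to $U$ at a positive integer time.

The sets $\varphi_1S,\dots,\varphi_jS$ are disjoint. By b), they lie in $(\Sigma\setminus\Omega^+)\cap\{r\leq C_U+Bj^\theta\}$. Theorem 2 gives $j\,\nu(S)=o(j)$, so $\nu(S)=0$. Thus almost every point of $\Sigma\setminus\Omega^+$ is recurrent. The same argument applies to $\Sigma\setminus\Omega^-$. Now use Theorem 1 and Lemma 4. \done

{\bf Remark 2} The threshold is below $2$ for every $N$ and $d$. For three particles it is $0$ on a line, $2/3$ in the plane and $1$ in space.

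\section{Dirac observables for Newtonian gravity}

In Case N, collisions make the flow incomplete, and the proof of Theorem 1 does not apply. We use the data at closest approach instead. Let
\[
{\cal J}=\{(q,v)\in\Sigma_E:\langle q,v\rangle=0\},\qquad {\cal J}^+=\{x\in{\cal J}:\ d^2(r^2)/dt^2>0\}.
\]
The surface $\Sigma_E$ is regular, since $\nabla V\neq0$ by homogeneity. The set ${\cal J}$ is an analytic hypersurface of it. For if $d\langle q,v\rangle$ were a multiple of $dH$, then $q$ would be a multiple of $v$, and $\langle q,v\rangle=0$ would force $q=0$. The open part ${\cal J}^+$ is transverse to the flow.

{\bf Theorem 4} In Case N, for any $N$, any masses and any $E\neq0$, there is an open invariant set $\Omega_J\subset\Sigma_E$ with the following properties.

i) The state at the earliest global minimum of $r$ defines a real-analytic submersion of $\Omega_J$ onto an open subset of ${\cal J}^+$. Its fibres are exactly the orbits. Its components are thus a complete set of real-analytic Dirac observables on $\Omega_J$.

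ii) For $R\geq1$, $\nu\big((\Sigma_E\setminus\Omega_J)\cap\{r\leq R\}\big)\leq CR^{(N-2)d/2}$.

\Der Let $\Omega_J$ be the largest open set on which the following hold: $r$ has a global minimum along the maximal solution; there is an earliest time $t_0(x)$ at which it is attained; $\varphi_{t_0(x)}x\in{\cal J}^+$; and $t_0$ is analytic. This set is invariant.

The map $x\mapsto\varphi_{t_0(x)}x$ is analytic and constant on orbits. It is the identity on $\Omega_J\cap\{t_0=0\}$, which is open in ${\cal J}^+$ by transversality. This gives i).

For ii), by Theorem 2 it suffices to show that $\Omega_J$ contains almost all of $\Omega\cap\Sigma_E$. By F1), we need only consider $x\in\Omega\cap\Sigma_E$ whose solution ends in a collision in neither time direction.

There is then a time $t_+>0$ with $r(t_+)-r(0)>Bt_+^\theta$. This follows from a) if the solution is forward complete, and from F2) otherwise. There is likewise a time $t_-<0$ with $r(t_-)-r(0)>B|t_-|^\theta$. Both inequalities persist on a neighbourhood $U$ of $x$. By Lemma 3, solutions starting in $U$ have $r(t)>r(0)$ at all times of existence outside $(t_-,t_+)$. So their global minima exist and lie in $(t_-,t_+)$.

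Consider the map $(t,y)\mapsto\varphi_ty$, from its domain in $\R\times{\cal J}$ to $\Sigma_E$. It is critical exactly when the flow is tangent to ${\cal J}$ at $y$. By Sard's theorem, for almost every point of $U$, all zeros of $t\mapsto\langle q,v\rangle$ are simple.

On a small connected neighbourhood of such a point, the zeros in $[t_-,t_+]$ lie on finitely many analytic branches $t_1<\dots<t_s$. Each analytic function $r^2(t_i)-r^2(t_j)$ vanishes either identically or on a closed null set. Off these null sets, the earliest minimizer is locally one fixed branch, so the point belongs to $\Omega_J$. Countably many such neighbourhoods suffice. \done

{\bf Remark 3} For $N\geq4$, the integral (\ref{total}) diverges at binary collisions, since $(k-2)/2\geq d$. So for every $R$ the total volume is infinite, while the volume in ii) is finite. For $N=3$, the total volume is at least $cR^d$ for large $R$, while the volume in ii) is $O(R^{d/2})$.

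\section{Weak Dirac observables and Chronos observables}

\subsection{Non-trapping energies}

{\bf Theorem 5} Consider Case S.

i) Suppose $\Sigma_E\subset\Omega$. Then every weak Dirac observable is a strong one plus a smooth combination of ${\cal P}$ and $\Ch$. Modulo such combinations, the weak Dirac observables form $C^\infty(\Sigma_E/\R)$.

ii) Suppose that $W=E-V$ satisfies $W\geq c$ and $2W+\langle q,\nabla W\rangle\geq c$. Then $\Sigma_E\subset\Omega$, and $\Sigma_E/\R$ is symplectomorphic to $T^*S^{k-1}$.

\Der i) A weak observable restricts to a smooth function on the closed submanifold $\Sigma_E/\R$ of $\Omega/\R$. Take any smooth function on this submanifold, and extend it to a smooth function $f$ on $\Omega/\R$. Choose a smooth proper function $u\geq1$ on $\Omega/\R$. Choose a smooth $\beta$ supported in $[-1,1]$ with $\beta(0)=1$. Pull back $f\,\beta\big(u\,(H-E)\big)$ to $\Omega$ and extend it by zero.

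A point $x\notin\Omega$ has a neighbourhood on which $|H-E|>\delta>0$. There, our function is supported in the preimage of the compact set $\{u\leq1/\delta\}$. That preimage is closed in phase space by Sec 4, and it does not contain $x$. So the function vanishes near $x$, and it is a smooth strong observable.

It has the prescribed values on the constraint surface. The constraints have independent differentials there, so any smooth function vanishing on that surface is a smooth combination of them.

ii) Along solutions, $\frac{d}{dt}\langle q,v\rangle=2W+\langle q,\nabla W\rangle\geq c$. So $r$ grows linearly in both directions, and each orbit meets $\langle q,v\rangle=0$ exactly once, transversally. On this section put
\begin{equation}
\omega=v/|v|\in S^{k-1},\qquad \xi=-|v|\,q=-\sqrt{2W(q)}\,q\ \perp\ \omega .
\end{equation}
The map $q\mapsto\sqrt{2W}\,q$ is proper and preserves rays. Its radial derivative is $(2W+\langle q,\nabla W\rangle)/\sqrt{2W}>0$. It is therefore a diffeomorphism of $X$, and $(\omega,\xi)$ identifies the section with $T^*S^{k-1}$. On the section, $\langle v,dq\rangle=-\langle q,dv\rangle=\langle\xi,d\omega\rangle$, so this identification is symplectic. \done

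{\bf Example 1} Part ii) applies to every Case S potential at sufficiently large $E$, since $V$ and $\langle q,\nabla V\rangle$ are bounded. It also applies to softened gravity, $V_{IJ}=-m_Im_J(|x|^2+\varepsilon^2)^{-1/2}$, at every $E>0$.

{\bf Example 2} Taking $V=0$ and $E>0$ gives Anderson's model. The space $\R^{2(k-1)}$ found in \cite{A} should be read as a chart on $T^*S^{k-1}$. For $k\geq2$, the global orbit space is not Euclidean.

\subsection{The rest of the lattice}

Unrestricted and translational observables do not involve $V$, so they are unchanged by interactions. Chronos observables are required to commute with $\Ch$ alone.

The proofs of Lemmas 1 to 3 and of Theorems 1 and 5 never use the removal of the centre of mass. They hold with $X=\R^{Nd}$, with $k=Nd$, and with $\Ch$ as the only constraint. The scattering set then includes every state with ${\cal P}\neq0$, since its centre of mass moves uniformly.

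In Case S, finitely many global smooth strong Chronos observables therefore separate all orbits with ${\cal P}\neq0$, whatever the relative motion. The centre of mass acts as a clock here, as in the parametrized systems of \cite{Haj}. Under the virial condition, the weak Chronos observables modulo the constraint form $C^\infty(T^*S^{Nd-1})$.

\section{Conclusion}

\subsection{Summary of results}

We have extended the observables problem of \cite{A} from constant potentials to all smooth pair potentials with power-law decay of the force, and to gravity. For smooth potentials, chaos in the scattering never prevents a complete set of global smooth Dirac observables. These can fail only on the non-scattering set.

At nonzero energy, the part of that set within radius $R$ has volume $O(R^{(N-2)d(1-\mu/2)})$, and the exponent cannot be lowered within this class. Newtonian gravity obeys the same upper bound. The Janus point data of \cite{BKM} thereby extend to negative energy, outside a set whose volume we control.

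\subsection{Further research directions}

{\bf Frontier A} Theorem 3 uses specially built potentials. We have not shown that the exponent $(N-2)d/2$ is attained by gravity itself. Nor do we claim that the observables of Theorem 4 extend smoothly beyond $\Omega_J$.

{\bf Frontier B} We do not know whether the threshold in Corollary 1 is optimal. We have also not classified the incomplete families of observables that may survive on the non-scattering set.

{\bf Frontier C} Imposing zero total angular momentum restricts the motion to a $\nu$-null set. The Euclidean-invariant theory therefore needs a volume law of its own.

\end{document}
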